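\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tolaw}{\xrightarrow[\eps\downarrow0]{\mathrm{law}}}

\title{A short proof of the forward-backward SDE limit\\ for the 2D nonlinear stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunlap and Gu showed that, below the critical noise strength, the pointwise values of the two-dimensional nonlinear stochastic heat equation with logarithmically attenuated noise converge in law to the terminal value of a forward-backward stochastic differential equation (FBSDE). We give a short proof of this theorem, including the well-posedness of the FBSDE and the multipoint limit. From the solution we build one Brownian motion for each space-time point, and we compare the solution in $L^2$ with the FBSDE driven by that Brownian motion. The largest limiting error is at most a fraction of itself, so it is zero. The only a priori estimate we need on the solution is a bound on its second moment.
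\end{abstract}

\section{Introduction}

Let $\sigma:[0,\infty)\to[0,\infty)$ vanish at the origin and have Lipschitz constant $\beta$. For $a\ge0$ and small $\eps>0$, consider the equation
\begin{equation}\label{eq:SPDE}
\dif u_{\eps,a}=\tfrac12\Delta u_{\eps,a}\,\dif t+(\log\eps^{-1})^{-1/2}\sigma(u_{\eps,a})\,\dif W^\eps,\qquad u_{\eps,a}(0,\cdot)=a,
\end{equation}
on $\R^2$. The Gaussian noise $\dif W^\eps$ is white in time and has spatial covariance $G_{\eps^2}$, where $G_t(x)=(2\pi t)^{-1}\e^{-|x|^2/(2t)}$. We extend $\sigma$ by zero to negative arguments, so that the positivity of the solution plays no role. For each fixed $\eps$, there is a unique predictable random field with $\sup_{t\le T,\,x\in\R^2}\E u_{\eps,a}(t,x)^2<\infty$ for all $T$ that satisfies
\begin{equation}\label{eq:mild}
u_{\eps,a}(t,x)=a+(\log\eps^{-1})^{-1/2}\int_0^t\!\!\int G_{t-s}(x-y)\sigma(u_{\eps,a}(s,y))\,\dif W^\eps(s,y);
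\end{equation}
see \cite{Dal99,PZ97}. This fact and textbook stochastic calculus \cite{RY99} are all that we take from the literature.

When $\sigma(u)=\beta u$, Caravenna, Sun, and Zygouras \cite{CSZ17} proved that $u_{\eps,a}(T,X)$ has a log-normal limit for $\beta<\sqrt{2\pi}$, and that this threshold is sharp. Simpler proofs for the corresponding polymer model were later found in \cite{CC22,CD24}; they use the linear structure. The nonlinear problem was solved by Dunlap and Gu \cite{DG22}, who approximated the solution by a Markov chain obtained by switching the noise off on many time intervals. Dunlap and Graham \cite{DGr23} gave a second proof, based on a continuous martingale, within a theory that also covers systems, certain larger Lipschitz constants, and rates of convergence. Noises with critical long-range correlations lead to different FBSDEs, studied by Dunlap, Hairer, and Li \cite{DHL25} and by Castillo and Dunlap \cite{CD26}. Our purpose is to prove the three theorems of \cite{DG22} by a much shorter argument.

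We first describe the limit. Given a standard Brownian motion $B$, with augmented natural filtration $\{\mathcal G_q\}$, the FBSDE is the following system, indexed by $a\ge0$ and $Q\in[0,2]$:
\begin{align}
\dif\Xi_{a,Q}(q)&=J(Q-q,\Xi_{a,Q}(q))\,\dif B(q),\quad 0<q\le Q,\qquad \Xi_{a,Q}(0)=a;\label{eq:SDE}\\
J(Q,a)&=\frac1{2\sqrt\pi}\big(\E\,\sigma(\Xi_{a,Q}(Q))^2\big)^{1/2}.\label{eq:J}
\end{align}
The deterministic ``decoupling function'' $J$ is one of the unknowns.

\begin{thm}[{\cite[Theorem 1.1]{DG22}}]\label{thm:wp}
Let $\beta<\sqrt{2\pi}$. Exactly one continuous function $J:[0,2]\times\R_{\ge0}\to\R_{\ge0}$ has the following two properties.
\begin{enumerate}
\item For all $q\in[0,2]$, we have $J(q,0)=0$ and $\Lip J(q,\cdot)\le(4\pi/\beta^2-q)^{-1/2}$.
\item For all $a\ge0$ and $Q\in[0,2]$, the solution of \eqref{eq:SDE} satisfies \eqref{eq:J}.
\end{enumerate}
\end{thm}

From now on $J$ and $\Xi$ refer to this solution. The main theorem is the following.

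\begin{thm}[{\cite[Theorem 1.2]{DG22}}]\label{thm:main}
Let $\beta<\sqrt{2\pi}$. For all $a\ge0$, $X\in\R^2$, $Q\in[0,2]$, and $T>0$,
\[
u_{\eps,a}(\eps^{2-Q},X)\tolaw\Xi_{a,Q}(Q)\qquad\text{and}\qquad u_{\eps,a}(T,X)\tolaw\Xi_{a,2}(2).
\]
\end{thm}

The joint law at several points is governed by their parabolic distances
\[
d((t,x),(t',x'))=\max\{|t-t'|^{1/2},|x-x'|\}.
\]

\begin{thm}[{\cite[Theorem 1.3]{DG22}}]\label{thm:multi}
Let $\beta<\sqrt{2\pi}$, $a\ge0$, and $Q\in[0,2]$. Let $z_j=(t_j,x_j)\in\R_{>0}\times\R^2$, $1\le j\le n$, be points depending on $\eps$. Assume that $\log_\eps t_j\to2-Q$ for each $j$, and that the limits $d_{ij}=1-\lim_{\eps\downarrow0}\log_\eps d(z_i,z_j)$ exist in $[-\infty,\infty]$. Put $i_q(j)=\min\{i:d_{ij}<q\}$. With independent standard Brownian motions $B_1,\dots,B_n$, define $\Gamma_1,\dots,\Gamma_n$ by
\[
\dif\Gamma_j(q)=J(Q-q,\Gamma_j(q))\,\dif B_{i_{(Q-q)/2}(j)}(q),\qquad\Gamma_j(0)=a.
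\]
Then $(u_{\eps,a}(z_j))_{j=1}^n$ converges in law to $(\Gamma_j(Q))_{j=1}^n$ as $\eps\downarrow0$.
\end{thm}

Throughout the paper we assume that $\beta<\sqrt{2\pi}$, and we write
\[
u=u_{\eps,a},\qquad L=\log\eps^{-1},\qquad f=\frac{\sigma}{2\sqrt\pi},\qquad\lambda=\Lip f=\frac\beta{2\sqrt\pi}.
\]
The assumption on $\beta$ then reads $2\lambda^2<1$. The norm of $L^2(\mathbf P)$ is $\|\cdot\|_2$. Most objects depend on $\eps$ without this being shown, and limits are taken as $\eps\downarrow0$.

\subsection{The exponential time scale}

Suppose that $f(u)$ is replaced by $1$ in \eqref{eq:mild}. Then the noise in the last $r$ units of time before $t$ contributes the variance
\begin{equation}\label{eq:ell}
\ell(r)=L^{-1}\log(1+2r/\eps^2)
\end{equation}
to $u(t,x)$. As in \cite{CSZ17,DG22}, this logarithmic quantity is the natural clock for the problem. Given $Q\in[0,2]$, we call an $\eps$-dependent point $z=(t,x)$ \emph{admissible} if $t\ge0$ for small $\eps$ and $\ell(t)\to Q$. There is no condition on $x$. The points in Theorems~\ref{thm:main} and~\ref{thm:multi} are admissible, with $Q=2$ in the case of a fixed time $T$.

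\subsection{Sketch of the proof}

The terminal value $\xi=\Xi_{a,Q}(Q)$ is characterized by the equation
\begin{equation}\label{eq:sketch1}
\xi=a+\int_0^Q\E[f(\xi)^2\mid\mathcal G_q]^{1/2}\,\dif B(q),
\end{equation}
whose right side is a contraction of $L^2$ with constant $\lambda\sqrt Q$. Thus $\xi=\Psi(B)$ for a functional $\Psi$ on Wiener space (Section~\ref{sec:wp}). On the other hand, running the stochastic integral in \eqref{eq:mild} on the clock $\ell$ gives
\begin{equation}\label{eq:sketch2}
u(z)\approx a+\int_0^Q\big(\text{a spatial average of }f(u)^2\text{ at scale }q\big)^{1/2}\,\dif B^z(q)
\end{equation}
for a Brownian motion $B^z$ built from the solution (Section~\ref{sec:BM}).

To match \eqref{eq:sketch1} with \eqref{eq:sketch2}, one needs a law of large numbers that turns the spatial average into a conditional expectation. The main point of this paper is that it suffices to prove it for the field $z\mapsto\Psi(B^z)$ in place of $u$. For that field it is easy. A computation of brackets shows that the $B^z$ are asymptotically the branches of a tree of Brownian motions, and an average over conditionally independent branches is a conditional expectation (Section~\ref{sec:LLN}). If $D$ is the largest limiting $L^2$ distance between $u(z)$ and $\Psi(B^z)$, then the replacement of $u$ by $\Psi(B^\cdot)$ in \eqref{eq:sketch2} costs at most $\lambda\sqrt Q\,D$. Hence $D\le\lambda\sqrt Q\,D$, and $D=0$ (Section~\ref{sec:main}). The same tree gives the multipoint limit (Section~\ref{sec:multi}).

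Several ingredients are borrowed. The conditional form \eqref{eq:sketch1} of the FBSDE appears in \cite{DG22}, and the reverse triangle inequality for root mean squares is used in both \cite{DG22} and \cite{DGr23}. Solving an FBSDE on a short interval by contraction goes back to Antonelli \cite{Ant93}; see also \cite{MY99}. The idea of following the continuous martingale behind \eqref{eq:sketch2} in exponential time, and comparing it with the SDE in $L^2$, is from \cite{DGr23}, which is the closest earlier work.

Both earlier proofs define an $\eps$-dependent decoupling function from the SPDE, show that it governs the fluctuations of $u$, and then show that it converges to $J$. Those steps do not occur here. We also use no auxiliary SPDE, time discretization, comparison principle, or moment of $u$ beyond the second. We do not recover the rates or the larger class of nonlinearities of \cite{DGr23}.

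\subsection{The linear case}

If $\sigma(u)=\beta u$, try $J(q,b)=b(\lambda^{-2}-q)^{-1/2}$. The solution of \eqref{eq:SDE} is then a time-changed geometric Brownian motion with $\E\,\Xi_{a,Q}(Q)^2=a^2/(1-\lambda^2Q)$, so \eqref{eq:J} holds. For $a>0$, the limit in Theorem~\ref{thm:main} is therefore log-normal, and its logarithm has variance $-\log(1-\lambda^2Q)$, in agreement with \cite{CSZ17,DG22}.

\section{Proof of Theorem~\ref{thm:wp}}\label{sec:wp}

In this section we work on Wiener space, with coordinate process $B$. For $\xi\in L^2$ put
\[
N_q(\xi)=\E[\xi^2\mid\mathcal G_q]^{1/2}.
\]
We take the version that is continuous in $q$. The conditional Minkowski inequality gives $|N_q(\xi)-N_q(\xi')|\le N_q(\xi-\xi')$, and so
\begin{equation}\label{eq:Nlip}
\|N_q(\xi)-N_q(\xi')\|_2\le\|\xi-\xi'\|_2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
\emph{Step 1: the fixed point.} For $0\le q_0\le Q\le2$ and $A\in L^2(\mathcal G_{q_0})$, consider the equation
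\begin{equation}\label{eq:fp}
\xi=A+\int_{q_0}^QN_q(f(\xi))\,\dif B(q).
\end{equation}
By the It\^o isometry and \eqref{eq:Nlip}, the right side is a Lipschitz function of $\xi\in L^2$ with constant at most $\lambda\sqrt Q<1$. So there is a unique solution. If $\xi'$ is the solution with data $(q_0,A',Q')$, where $Q\le Q'\le2$, then the same two facts give
\begin{equation}\label{eq:stab}
(1-\lambda^2Q)\|\xi-\xi'\|_2^2\le\|A-A'\|_2^2+(Q'-Q)\|f(\xi')\|_2^2 .
\end{equation}
Let $\Psi_{a,Q}$ be the solution for $q_0=0$ and $A=a\in\R$, regarded as a Borel function on $C[0,Q]$. Define
\[
J(Q,a)=\|f(\Psi_{a,Q})\|_2 .
\]
For $a\le0$ we have $\Psi_{a,Q}=a$ and $J(Q,a)=0$. By \eqref{eq:stab}, $\Lip J(Q,\cdot)\le\lambda(1-\lambda^2Q)^{-1/2}$, which is the bound in property~1. In particular $J(Q,a)\le C|a|$, and then \eqref{eq:stab} shows that $J$ is continuous.

\emph{Step 2: existence.} We claim that the solution of \eqref{eq:fp} satisfies
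\begin{equation}\label{eq:markov}
N_{q_0}(f(\xi))=J(Q-q_0,A).
\end{equation}
The shifted motion $\tilde B=B(q_0+\cdot)-B(q_0)$ is independent of $\mathcal G_{q_0}$. So if $A$ is constant, then $\xi=\Psi_{A,Q-q_0}(\tilde B)$ and \eqref{eq:markov} holds. If $A$ takes finitely many values, we paste these solutions together: indicators of events in $\mathcal G_{q_0}$ commute with $N_q$ for $q\ge q_0$ and with the stochastic integral. Both sides of \eqref{eq:markov} are continuous in $A\in L^2(\mathcal G_{q_0})$, by \eqref{eq:Nlip} and \eqref{eq:stab}, so the claim follows.

Now let $a\ge0$, $\xi=\Psi_{a,Q}$, and $\Xi(q)=a+\int_0^qN_v(f(\xi))\,\dif B(v)$. For every $q_0$, the variable $\xi$ solves \eqref{eq:fp} with $A=\Xi(q_0)$. By \eqref{eq:markov}, $\Xi$ therefore solves \eqref{eq:SDE}. It stays nonnegative, since $J$ is Lipschitz in its second argument and vanishes at $0$. Finally,
\begin{equation}\label{eq:XiPsi}
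\Xi_{a,Q}(Q)=\Psi_{a,Q}(B),
\end{equation}
so \eqref{eq:J} is the definition of $J$.

\emph{Step 3: uniqueness.} Let $\tilde J$ have both properties, and let $\tilde\Xi$ solve \eqref{eq:SDE} with coefficient $\tilde J$. The Markov property and property~2 give $N_q(f(\tilde\Xi(Q)))=\tilde J(Q-q,\tilde\Xi(q))$. Hence $\tilde\Xi(Q)$ solves \eqref{eq:fp} with $q_0=0$ and $A=a$, and equals $\Psi_{a,Q}$. Property~2 now gives $\tilde J(Q,a)=J(Q,a)$.
\end{proof}

\section{Moment bounds}

For functions on $\R^2$, write
\[
\langle g,h\rangle=\iint g(y)h(y')G_{\eps^2}(y-y')\,\dif y\,\dif y',\qquad\|g\|=\langle g,g\rangle^{1/2}.
\]
Thus two stochastic integrals $\iint g_s\,\dif W^\eps$ and $\iint h_s\,\dif W^\eps$ have bracket $\int\langle g_s,h_s\rangle\,\dif s$. Young's inequality gives $\|g\|\le\|g\|_{L^2(\R^2)}$. For a random field $w$ and deterministic $g,h$, the Cauchy--Schwarz inequality gives
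\begin{equation}\label{eq:CS}
\E|\langle wg,wh\rangle|\le\langle|g|,|h|\rangle\sup_y\|w(y)\|_2^2 .
\end{equation}

For $z=(t,x)$ and $s<t$, let $k^z_s(y)=(4\pi/L)^{1/2}G_{t-s}(x-y)$. Then \eqref{eq:mild} becomes
\begin{equation}\label{eq:mild2}
u(z)=a+\int_0^t\!\!\int f(u(s,y))k^z_s(y)\,\dif W^\eps(s,y).
\end{equation}
With $z'=(t',x')$, the semigroup property yields
\begin{equation}\label{eq:kk}
\langle k^z_s,k^{z'}_s\rangle=\frac{4\pi}LG_{t+t'-2s+\eps^2}(x-x'),\qquad\|k^z_s\|^2=\frac1{L(t-s+\eps^2/2)}=\ell'(t-s).
\end{equation}

\begin{lem}\label{lem:moment}
If $\lambda^2\ell(t)<1$, then $\sup_{0\le s\le t,\,y\in\R^2}\|u(s,y)\|_2^2\le a^2/(1-\lambda^2\ell(t))$.
\end{lem}

\begin{proof}
The supremum $m$ is finite, and \eqref{eq:CS}--\eqref{eq:kk} give $m\le a^2+\lambda^2\ell(t)m$.
\end{proof}

\section{The driving Brownian motions}\label{sec:BM}

Fix $a\ge0$ and $Q\in[0,2]$ for the rest of the paper. It is convenient to let the noise, and its filtration $\{\mathcal F_s\}$, be defined for all $s\in\R$, and to set $u(s,\cdot)=a$ for $s<0$.

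\subsection{The construction}

For $z=(t,x)$ and $q\in[0,Q]$, put
\[
s_z(q)=t-\ell^{-1}(Q-q).
\]
This increases to $s_z(Q)=t$. By \eqref{eq:kk}, under the substitution $s=s_z(q)$ we have $\dif q=\|k^z_s\|^2\,\dif s$. The spatial average in \eqref{eq:sketch2} is defined, for $q<Q$, through the seminorm
\[
S^z_q(w)=\frac{\|wk^z_s\|}{\|k^z_s\|},\qquad s=s_z(q).
\]
We have $S^z_q(1)=1$. The triangle inequality and \eqref{eq:CS} give the counterpart of \eqref{eq:Nlip}:
\begin{equation}\label{eq:Slip}
\|S^z_q(w)-S^z_q(w')\|_2\le\sup_y\|w(y)-w'(y)\|_2 .
\end{equation}

We obtain a Brownian motion by normalizing the integrand of \eqref{eq:mild2}. To avoid small denominators, we first add a small constant. Let
\[
\theta_s(y)=L^{-1}+f(u(s,y)),\qquad\phi^z_s=\frac{\|k^z_s\|}{\|\theta_sk^z_s\|}\,\theta_sk^z_s .
\]
The denominator is finite for almost every $(s,\omega)$ by \eqref{eq:CS}. Since $f$, $k^z_s$, and $G_{\eps^2}$ are nonnegative,
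\begin{equation}\label{eq:lower}
\|\theta_sk^z_s\|\ge L^{-1}\|k^z_s\|.
\end{equation}
Define
\[
B^z(q)=\int_{s_z(0)}^{s_z(q)}\!\!\int\phi^z_s(y)\,\dif W^\eps(s,y),\qquad q\in[0,Q].
\]
As $\|\phi^z_s\|=\|k^z_s\|$, this continuous martingale has bracket $q$. By L\'evy's theorem, $B^z$ is a standard Brownian motion in the filtration $\{\mathcal F_{s_z(q)}\}_q$, for every $z$ and every $\eps$.

\begin{lem}\label{lem:rep}
If $z$ is admissible, then
\[
u(z)-a-\int_0^QS^z_q\big(f(u(s_z(q),\cdot))\big)\,\dif B^z(q)\longrightarrow0\quad\text{in }L^2.
\]
\end{lem}

\begin{proof}
By construction,
\[
\int_0^QS^z_q(\theta_{s_z(q)})\,\dif B^z(q)=\int_{s_z(0)}^t\!\int\theta_s(y)k^z_s(y)\,\dif W^\eps(s,y).
\]
Replacing $\theta$ by $f(u)$ changes each side by at most $\sqrt Q/L$ in $L^2$. The right side then differs from $u(z)-a$ by the integral over the times between $0$ and $s_z(0)$. By \eqref{eq:CS}, \eqref{eq:kk}, and Lemma~\ref{lem:moment}, that integral has variance at most $C|\ell(t)-Q|\to0$.
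\end{proof}

\subsection{The joint law}

The next lemma says that two of the integrands $\phi^z_s$ are nearly orthogonal when the points are far apart on the diffusive scale, and nearly equal when they are close.

\begin{lem}\label{lem:corr}
Let $z=(t,x)$, $z'=(t',x')$, and $s<t\le t'$. Put $r=t-s$, $d=d(z,z')$, and $\Theta=L\sup_y\|\theta_s(y)\|_2\ge1$. Then $c_s=\langle\phi^z_s,\phi^{z'}_s\rangle/\|k^z_s\|^2$ lies in $[0,1]$, and there is an absolute constant $C$ such that
\begin{equation}\label{eq:corr}
\E c_s\le C\Theta^2\,\frac{r+\eps^2}{d^2+\eps^2},\qquad\E(1-c_s)\le C\Theta^2\,\frac{d^2(r+\eps^2)}{r^2}.
\end{equation}
\end{lem}

\begin{proof}
Write $k=k^z_s$, $k'=k^{z'}_s$, $\theta=\theta_s$, and $\tau=t'-t\le d^2$. The functions $\phi^z_s,\phi^{z'}_s$ are nonnegative and $\|k'\|\le\|k\|$, so $c_s\in[0,1]$. By \eqref{eq:lower}, \eqref{eq:CS}, and \eqref{eq:kk},
\[
\E c_s\le\Theta^2\frac{\langle k,k'\rangle}{\|k\|^2}=4\pi\Theta^2(r+\eps^2/2)\,G_{2r+\tau+\eps^2}(x-x').
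\]
The first bound follows from $G_h(y)\le C/(h+|y|^2)$.

For the second, let $e$ and $e'$ be the unit vectors in the directions of $\theta k$ and $\theta k'$. Then $c_s=\langle e,e'\rangle\|k'\|/\|k\|$, and $\|k'\|/\|k\|\ge1-d^2/r$ by \eqref{eq:kk}. Hence $1-c_s\le d^2/r+\frac12\|e-e'\|^2$. The triangle inequality gives $\|e-e'\|\le2\|\theta(k-k')\|/\|\theta k\|$. So by \eqref{eq:lower} and \eqref{eq:CS},
\[
\E\|e-e'\|^2\le4\Theta^2\,\|k-k'\|_{L^2(\R^2)}^2/\|k\|^2 .
\]
Finally, $G_{2r+\tau}(x-x')\ge G_{2r}(0)\,\e^{-\tau/(2r)-|x-x'|^2/(4r)}\ge G_{2r}(0)(1-d^2/r)$, and so
\[
\|k-k'\|_{L^2(\R^2)}^2=\frac{4\pi}L\big[G_{2r}(0)+G_{2r+2\tau}(0)-2G_{2r+\tau}(x-x')\big]\le\frac{2d^2}{Lr^2}.\qedhere
\]
\end{proof}

When $t=t'$ we have $\|\phi^z_s-\phi^{z'}_s\|^2=2(1-c_s)\|k^z_s\|^2$. By \eqref{eq:corr}, dominated convergence, and Doob's inequality, the map $x\mapsto B^{(t,x)}\in C[0,Q]$ is thus continuous in probability for fixed $\eps$ and $t$. We always use a jointly measurable version of it.

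\begin{prop}\label{prop:tree}
Let $z_1,\dots,z_n$ be admissible, and suppose that the limits
\[
p_{ij}=\lim_{\eps\downarrow0}\big(Q-\ell(d(z_i,z_j)^2)\big)_+
\]
exist. Then $(B^{z_j})_{j=1}^n$ converges in law in $C[0,Q]^n$ to the centered Gaussian process $(B^j)_{j=1}^n$ with covariance $\E B^i(q)B^j(q')=q\wedge q'\wedge p_{ij}$.
\end{prop}

In words, $B^i$ and $B^j$ coincide up to time $p_{ij}$ and have independent increments afterwards.

\begin{proof}
\emph{Step 1: the brackets.} Write $z=z_i$, $z'=z_j$, and $p=p_{ij}$. By symmetry and passage to subsequences, we may assume in this step that $t\le t'$. View $B^z(q)$ and $B^{z'}(q')$ as terminal values of stochastic integrals in the original time $s$. After the substitution $s=s_z(v)$, their total bracket is
\begin{equation}\label{eq:bracket}
\int_0^qc_{s_z(v)}\,\mathbf 1\big\{Q-q'\le\ell(t'-s_z(v))\le Q\big\}\,\dif v .
\end{equation}
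Fix $v\in(0,Q)$ and let $r=t-s_z(v)=\ell^{-1}(Q-v)$. For small $\eps$ we have $r\ge\eps^2$, and $\Theta\le CL$ by Lemma~\ref{lem:moment}. Put
\[
\varrho=\frac{d^2+\eps^2/2}{r+\eps^2/2}=\eps^{Q-\ell(d^2)-v}.
\]
The two bounds in \eqref{eq:corr} are then at most $CL^2/\varrho$ and $CL^2\varrho$, respectively.

If $v>p$, then $1/\varrho\le\eps^{v-p+o(1)}$, so $c_{s_z(v)}\to0$ in $L^1$. If $v<p$, then $\varrho=\eps^{p-v+o(1)}$, so $c_{s_z(v)}\to1$ in $L^1$. In the latter case we also have $t'-t\le d^2=o(r)$. Hence $\ell(t'-s_z(v))\to Q-v$, and the indicator tends to $\mathbf 1\{v<q'\}$ for $v\ne q'$. By bounded convergence, \eqref{eq:bracket} tends to $q\wedge q'\wedge p$ in $L^1$.

\emph{Step 2: Gaussian limit.} We use the usual proof of the martingale central limit theorem. A finite linear combination $M$ of the variables $B^{z_j}(q)$ is the terminal value of a continuous martingale. Its total bracket $V$ is bounded by a deterministic constant independent of $\eps$. By Step~1, $V$ converges in probability to the constant $V_0$ prescribed by the stated covariance. The exponential martingale is bounded, so $\E\,\e^{\mathrm iM+V/2}=1$, and therefore $\E\,\e^{\mathrm iM}\to\e^{-V_0/2}$. This identifies the finite-dimensional limits. Tightness is automatic, as each $B^{z_j}$ is a standard Brownian motion.
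\end{proof}

\section{Replacing a spatial average with a conditional expectation}\label{sec:LLN}

Let $z=(t,x)$ be admissible and fix $q\in(0,Q)$. Write $s=s_z(q)$ and $r=t-s=\ell^{-1}(Q-q)$. Since $0<Q-q<\lim\ell(t)$, we have $r/\eps^2\to\infty$ and $r/t\to0$. Thus $s/t\to1$, and
\begin{equation}\label{eq:closed}
(s,y)\text{ is admissible for every $\eps$-dependent choice of }y\in\R^2 .
\end{equation}

\begin{prop}\label{prop:LLN}
Let $F$ be a Borel function on $C[0,Q]$ that is square integrable for Wiener measure. Then
\[
S^z_q\big(y\mapsto F(B^{(s,y)})\big)-N_q(F)(B^z)\longrightarrow0\quad\text{in }L^2 .
\]
\end{prop}

\begin{proof}
Each $B^{(s,y)}$, as well as $B^z$, has Wiener law. So by \eqref{eq:Slip} and \eqref{eq:Nlip}, both terms are $1$-Lipschitz functions of $F$ in $L^2$, for every $\eps$. We may therefore assume that $F$ is bounded and continuous. Then $H=N_q(F)^2$ is bounded and continuous too, being the average of $F^2$ over a Brownian continuation of the path after time $q$. Call the first term $S$. As $|S-\sqrt H|^2\le|S^2-H|$, it is enough to show that $\E(S^2-H(B^z))^2\to0$.

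By definition,
\[
S^2=\int F(B^{(s,y_1)})F(B^{(s,y_2)})\,\mu(\dif y_1,\dif y_2),
\]
where $\mu$ is the probability measure with density proportional to $G_r(y_1-x)G_r(y_2-x)G_{\eps^2}(y_1-y_2)$. Since $G_r(y_1-x)G_r(y_2-x)=G_{r/2}(\frac{y_1+y_2}2-x)\,G_{2r}(y_1-y_2)$, the measure $\mu$ is the law of
\[
y_{1,2}=x+\sqrt{r/2}\,\gamma\pm\tfrac12\hat\eps\,\gamma',\qquad\hat\eps^2=\frac{2r\eps^2}{2r+\eps^2}\le\eps^2,
\]
for independent standard Gaussian vectors $\gamma,\gamma'$ in $\R^2$. Form $y_3,y_4$ in the same way from an independent pair $\tilde\gamma,\tilde\gamma'$. Let $z_0=z$, and $z_i=(s,y_i)$ for $1\le i\le4$. Then $\E(S^2-H(B^z))^2$ is the average, over the four Gaussian vectors, of
\begin{equation}\label{eq:replica}
\E\Big[\big(F(B^{z_1})F(B^{z_2})-H(B^{z_0})\big)\big(F(B^{z_3})F(B^{z_4})-H(B^{z_0})\big)\Big].
\end{equation}

Fix values of these vectors with $\gamma\ne\tilde\gamma$. The five points are admissible by \eqref{eq:closed}. The distances $d(z_1,z_2)$ and $d(z_3,z_4)$ are $O(\eps)$, and every other pair is at a distance comparable to $\sqrt r$. So Proposition~\ref{prop:tree} applies, with $p_{12}=p_{34}=Q$ and with $p_{ij}=q$ for the other pairs. In the limit, $B^1=B^2$ and $B^3=B^4$, all five paths agree on $[0,q]$, and $B^1$ and $B^3$ continue independently of each other and of that common past. Hence \eqref{eq:replica} converges to
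\[
\E\big[(F(B^1)^2-H(B^0))(F(B^3)^2-H(B^0))\big].
\]
This is zero: given the common past, the two factors are independent and centered. Bounded convergence finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $\Psi=\Psi_{a,Q}$. We prove the following stronger statement.

\begin{prop}\label{prop:coupling}
For every admissible $z$, we have $\|u(z)-\Psi(B^z)\|_2\to0$.
\end{prop}

\begin{proof}
Let
\[
D=\sup_{z\text{ admissible}}\ \limsup_{\eps\downarrow0}\|u(z)-\Psi(B^z)\|_2 .
\]
This is finite by Lemma~\ref{lem:moment}. Fix an admissible $z$ and put $F=f\circ\Psi$. Evaluating the fixed point equation \eqref{eq:fp} on the Brownian motion $B^z$ gives
\[
\Psi(B^z)=a+\int_0^QN_q(F)(B^z)\,\dif B^z(q).
\]
Subtract this from the representation in Lemma~\ref{lem:rep}. Both integrands are adapted to $\{\mathcal F_{s_z(q)}\}_q$, so the It\^o isometry yields
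\begin{equation}\label{eq:isometry}
\limsup_{\eps\downarrow0}\|u(z)-\Psi(B^z)\|_2^2=\limsup_{\eps\downarrow0}\int_0^Q\big\|S^z_q\big(f(u(s_z(q),\cdot))\big)-N_q(F)(B^z)\big\|_2^2\,\dif q .
\end{equation}
Fix $q\in(0,Q)$ and let $s=s_z(q)$. Insert $S^z_q(y\mapsto F(B^{(s,y)}))$ between the two terms in the integrand. By \eqref{eq:Slip} and Proposition~\ref{prop:LLN},
\[
\big\|S^z_q\big(f(u(s,\cdot))\big)-N_q(F)(B^z)\big\|_2\le\lambda\sup_y\big\|u(s,y)-\Psi(B^{(s,y)})\big\|_2+o(1).
\]
Choosing for each $\eps$ a point $y$ that nearly attains the supremum, and using \eqref{eq:closed}, we see that the right side has limit superior at most $\lambda D$. The integrand in \eqref{eq:isometry} is bounded uniformly in $q$ and small $\eps$, by Lemma~\ref{lem:moment}. So Fatou's lemma bounds \eqref{eq:isometry} by $\lambda^2QD^2$. Taking the supremum over $z$, we obtain
\[
D^2\le\lambda^2Q\,D^2 .
\]
Since $\lambda^2Q<1$, it follows that $D=0$.
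\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:XiPsi}, $\Psi(B^z)$ has exactly the law of $\Xi_{a,Q}(Q)$ for every $\eps$. We have $\ell(\eps^{2-Q})\to Q$, and $\ell(T)\to2$ for fixed $T>0$. So Proposition~\ref{prop:coupling} gives both limits, even in the Wasserstein-$2$ distance.
\end{proof}

\section{Multipoint statistics}\label{sec:multi}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The points $z_j$ are admissible, and $\ell(d(z_i,z_j)^2)\to2(d_{ij})_+$. So Proposition~\ref{prop:tree} applies with $p_{ij}=(Q-2(d_{ij})_+)_+$. Approximate $\Psi$ in $L^2$ of Wiener measure by bounded continuous functions. The error is the same for all $B^{z_j}$ and all $B^j$, since they all have Wiener law. Hence $(\Psi(B^{z_j}))_j$ converges in law to $(\Psi(B^j))_j$. By Proposition~\ref{prop:coupling}, so does $(u(z_j))_j$.

It remains to identify this limit. The triangle inequality for $d$ implies $d_{ik}\le\max\{d_{ij},d_{jk}\}$. Thus, for $0\le q<Q$, the condition $d_{ij}<(Q-q)/2$ defines an equivalence relation, and $i_{(Q-q)/2}(j)$ is the least element of the class of $j$. Consequently $i_{(Q-q)/2}(i)=i_{(Q-q)/2}(j)$ if and only if $q<p_{ij}$. The processes
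\[
\hat B^j(q)=\int_0^q\dif B_{i_{(Q-v)/2}(j)}(v)
\]
are therefore jointly Gaussian with covariance $q\wedge q'\wedge p_{ij}$, so $(\hat B^j)_j$ has the law of $(B^j)_j$. Each $\Gamma_j$ solves \eqref{eq:SDE} driven by $\hat B^j$. By pathwise uniqueness and \eqref{eq:XiPsi}, $\Gamma_j(Q)=\Psi(\hat B^j)$, which completes the proof.
\end{proof}

\end{document}
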